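\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\mc}{\mathrm{mc}}

\title{{\bf On the smallest number of clues in a Sudoku square}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\parskip=2mm

\begin{abstract}
We show that there is an absolute constant $\varepsilon>0$ such that, for all $n\geq 2$, every $n^2\times n^2$ Sudoku puzzle with a unique solution has at least $\varepsilon n^4$ clues. Hence the minimum number of clues is $\Theta(n^4)$: a fixed proportion of the grid must always be given. We also show that, for even $n$, every sufficiently sparse partial Sudoku square has a completion.

\vspace{2mm}
{\it Keywords: Sudoku, Latin square, trade, defining set, triangle decomposition.}
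\end{abstract}

\section{Introduction}

Divide the rows of an $n^2\times n^2$ array into $n$ {\em bands} of $n$ rows, and the columns into $n$ {\em stacks} of $n$ columns. We write $(a,b)$ for row $b$ of band $a$, and $(c,d)$ for column $d$ of stack $c$. A band and a stack meet in a {\em box} $(a,c)$. A row and a stack meet in a {\em minirow} $(a,b,c)$, and a band and a column meet in a {\em minicolumn} $(a,c,d)$.

In a {\em partial Sudoku square} of order $n^2$, each cell holds at most one of $n^2$ symbols, and no symbol is repeated in a row, column or box. It is a {\em Sudoku square} if every cell is filled. We identify a partial Sudoku square with its set of {\em entries} $(a,b,c,d,s)$, where $s$ is the symbol in row $(a,b)$ and column $(c,d)$. A subset of a Sudoku square $S$ is a {\em defining set} if it lies in no other Sudoku square. Thus a defining set is the set of clues of a puzzle whose only solution is $S$. Let $\mc(n)$ be the least size of a defining set of any Sudoku square of order $n^2$.

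Our main result determines the order of magnitude of $\mc(n)$.

\begin{theorem}\label{main}
There is a constant $\varepsilon>0$ such that $\varepsilon n^4\leq \mc(n)\leq n^4/4$ for every $n\geq 2$.
\end{theorem}

The upper bound is not new. The addition table of the integers modulo $n^2$ is determined, even among Latin squares, by $\lfloor n^4/4\rfloor$ of its entries \cite{CDS,DC}. It becomes a Sudoku square when its row $nb+a$ is used as row $(a,b)$.

Lower bounds are more difficult. The best known case of the problem is $\mc(3)=17$, proved by McGuire, Tugemann and Civario \cite{MTC} with a large computation. For general $n$, the only earlier lower bounds that we know of are linear in the order; for instance, at least $n^2-1$ different symbols must occur among the clues. Eppstein and Zhang \cite{EZ} study Sudoku squares which need many clues, whereas Theorem \ref{main} concerns every Sudoku square.

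If $S$ and $S'$ are different Sudoku squares of the same order, call $S\setminus S'$ a {\em Sudoku trade}. Theorem \ref{main} says that any set of fewer than $\varepsilon n^4$ entries of a Sudoku square is disjoint from one of its Sudoku trades.

\begin{example}
In the square on the left, exchanging the bold symbols $1$ and $3$ gives another Sudoku square. On the right, exchanging the bold symbols $1$ and $4$ gives a Latin square which is not a Sudoku square.
$$
\begin{array}{|cc|cc|}
\hline
{\bf 1}&2&{\bf 3}&4\\ {\bf 3}&4&{\bf 1}&2\\ \hline
2&1&4&3\\ 4&3&2&1\\ \hline
\end{array}
\qquad\qquad
\begin{array}{|cc|cc|}
\hline
{\bf 1}&2&3&{\bf 4}\\ 3&4&1&2\\ \hline
2&1&4&3\\ {\bf 4}&3&2&{\bf 1}\\ \hline
\end{array}
$$
\label{ex}
\end{example}

The corresponding problem for Latin squares of order $N$ is well understood. Cavenagh and Ramadurai \cite{CR} gave the lower bound $\Omega(N^{3/2})$. Hatami and Qian \cite{HQ} improved this to $N^2/10^4$ for large $N$, and a recent preprint of Bean \cite{Be} obtains the exact value $\lfloor N^2/4\rfloor$. These results do not bound $\mc(n)$ from below, since a second Latin square need not respect the boxes. Indeed $17<\lfloor 81/4\rfloor$.

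Our method also gives a completion theorem. A fractional result of this kind was proved by Dukes and Nimegeers \cite{DN}.

\begin{theorem}\label{sparse}
There is a constant $\varepsilon>0$ with the following property. Let $n$ be even, and let $P$ be a partial Sudoku square of order $n^2$ with at most $\varepsilon n^2$ entries in each row, column and box. Suppose that each symbol occurs at most $\varepsilon n$ times in each band and in each stack. Then $P$ is contained in a Sudoku square.
\end{theorem}

The idea that we take from \cite{CR} is to treat a configuration which is balanced except at two places as an arc of an auxiliary digraph, so that the defects cancel around a directed cycle. In \cite{CR} the vertices are the columns of a Latin square. Here we cut each stack into blocks, each of which is to be completed like a Latin square of order $n$, and the vertices are the blocks. An entry whose cell and symbol belong to different blocks is an arc, coloured by its column. We balance all the blocks by adding arcs which can be produced by exchanges like the first one in Example \ref{ex}.

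Several other ideas are borrowed. Filling the heavily used lines and then completing the remainder is the strategy of \cite{HQ}. For Sudoku squares, copying those lines from the known solution is not enough, and Section 4 provides a substitute. Starting from a Latin square with many $2\times 2$ subsquares goes back to Chetwynd and H\"aggkvist \cite{CH}; see also \cite{Ba,ACM}. Filling boxes one coordinate at a time, with an edge colouring as the second step, appears in \cite{MM}. Keevash \cite{Ke} views Sudoku squares as hypergraph decompositions, and his general theory may offer another route to our completion results. The only decomposition theorem that we need is the one for triangles in \cite{BKLOT,BD}.

\section{Directed cycles and decompositions}

Throughout, the constants implied by $O(\cdot)$ are absolute, and $n$ is large in terms of any fixed small parameters. We often make choices one at a time while keeping counters, and call a counter {\em saturated} once it reaches a stated threshold $h$. If a set of counters has total at most $T$, then at most $T/h$ of them are saturated. In such arguments $K$ denotes a large absolute integer, chosen afresh each time in terms of the constants that have already appeared.

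Our digraphs may have parallel arcs. A {\em digon} on $\{k,k'\}$ consists of an arc $k\to k'$ and an arc $k'\to k$, each with its own colour.

\begin{lemma}\label{digons}
Let $B$ be a bipartite graph on a set $V$ of at most $n$ vertices. Suppose that both sides have size at least $n/3$, and that each vertex is adjacent to all but at most $n/100$ vertices of the other side. Let $C$ be a set of colours with $n/2\leq |C|\leq n$, and let $M$ be a positive integer. Suppose that $f:C\times V\to{\mathbb Z}$ satisfies $|f|\leq M$ and
$$\sum_{k\in V}f(d,k)=0\quad (d\in C),\qquad \sum_{d\in C}f(d,k)=0\quad (k\in V).$$
Then there is a collection of digons on edges of $B$ such that:
\begin{itemize}
\item in colour $d$, the in-degree of $k$ minus its out-degree is $f(d,k)$;
\item each vertex meets $O(M)$ arcs of each colour;
\item each edge of $B$ carries $O(M)$ digons.
\end{itemize}
\end{lemma}

\begin{proof}
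For each $d$, draw arcs of colour $d$ from the vertices with $f(d,k)<0$ to those with $f(d,k)>0$, so that $k$ meets exactly $|f(d,k)|$ of them. The first property now holds. When colours are ignored, each vertex has equal in-degree and out-degree. The arcs therefore split into directed cycles, at most $nM/2$ of which pass through any vertex.

A cycle of length $2$ is a digon. Draw each longer cycle as a convex polygon, directed clockwise, and triangulate it in a zig-zag, so that each corner lies in at most three triangles. For each triangle, add three arcs of a single colour running anticlockwise around it. A monochromatic directed cycle does not affect the first property, and every side and chord of the polygon now carries a digon. Each vertex lies in at most $3nM/2$ triangles. We can thus choose their colours in turn so that no colour is used on more than $20M$ triangles at a vertex, since at most $9n/40$ colours are excluded at each step. Each vertex now meets at most $41M$ arcs of each colour, and each colour occurs in $O(nM)$ digons.

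It remains to move the digons onto $B$. Take them in turn. Suppose that $k\to k'$ has colour $d$ and $k'\to k$ has colour $d'$. Choose a path in $B$ from $k$ to $k'$, of length $2$ if they are on the same side and of length $3$ otherwise. Replace the digon by one on each edge of the path, with colour $d$ forwards and $d'$ backwards. This preserves the first property.

When choosing the path, avoid any inner vertex which has already been an inner vertex for $KM$ digons containing $d$, or for $KM$ digons containing $d'$. This excludes $O(n/K)$ vertices, and ensures that each vertex meets $O(KM)$ arcs of each colour. Also avoid any edge which already carries $K^2M$ of the new digons. There are $O(n/K)$ such edges at each vertex. For large $K$, the inner vertices can therefore be chosen one after the other.
\end{proof}

A tripartite multigraph is {\em locally balanced} if each vertex sends equally many edges to the two other parts. A {\em triangle decomposition} is a partition of its edges into triangles. The next result follows from the theorem of Barber, K\"uhn, Lo, Osthus and Taylor together with the fractional theorem of Bowditch and Dukes.

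\begin{theorem}[\cite{BKLOT,BD}]\label{bklot}
Let $q$ be sufficiently large. Let $G$ be a locally balanced simple tripartite graph with three parts of size $q$, in which each vertex has at least $0.99q$ neighbours in each other part. Then $G$ has a triangle decomposition.
\end{theorem}

We need to allow slightly unequal parts and a few parallel edges. Call a tripartite multigraph {\em $\gamma$-complete} if its parts have sizes between $(1-\gamma)n$ and $n$, and $\sum_w|\mu(vw)-1|\leq\gamma n$ for each vertex $v$. Here $\mu$ denotes multiplicity and $w$ runs over the two parts not containing $v$.

\begin{lemma}\label{tri}
There is a constant $\gamma>0$ such that, for large $n$, every locally balanced $\gamma$-complete multigraph has a triangle decomposition.
\end{lemma}

\begin{proof}
Deleting the edges of a triangle preserves local balance. There are $O(\gamma n^2)$ surplus copies of edges, at most $\gamma n$ at each vertex. For each surplus copy $uv$ in turn, delete a triangle $uvw$ in which $uw$ and $vw$ originally had multiplicity one, and in which $w$ has been the third vertex fewer than $\sqrt\gamma\, n$ times. Only $O(\sqrt\gamma\, n)$ choices of $w$ are excluded. This leaves a simple graph in which each vertex misses $O(\sqrt\gamma\, n)$ vertices of the other parts.

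While the parts are unequal, take a vertex $v$ in a largest part. Its neighbourhood is a bipartite graph with equal sides, in which each vertex is adjacent to more than half of the other side. By Hall's theorem it has a perfect matching. Delete the corresponding triangles, and then delete $v$. There are at most $2\gamma n$ such steps, and each removes at most two edges at any remaining vertex. For small $\gamma$, Theorem \ref{bklot} applies to what is left.
\end{proof}

The last lemma of this section divides a matrix into nearly uniform layers. A {\em line} of a matrix is a row or column, its {\em norm} is the sum of the absolute values of its entries, and $J$ is the all-ones matrix. We use the standard rounding lemma \cite{Bar}: the entries of a real matrix can each be rounded up or down to an integer so that every line sum changes by less than $1$.

\begin{lemma}\label{split}
Fix $0<\lambda\leq 1/100$, let $n$ be large and let $1\leq t\leq n$. Let $R$ be a non-negative integer matrix indexed by $X\times Y$, where $n/2\leq |X|,|Y|\leq n$, such that each line of $R-tJ$ has norm at most $\lambda tn$. Suppose that each line $v$ of $R$ has sum $r_1(v)+\dots+r_t(v)$, for integers $r_i(v)$ satisfying
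$$\sum_{v\in X}r_i(v)=\sum_{v\in Y}r_i(v),\qquad |r_i(v)-r_j(v)|\leq 2n^{2/3}$$
for all $i$ and $j$. Then $R=R_1+\dots+R_t$, where $R_i$ is a non-negative integer matrix with line sums $r_i(v)$, and each line of $R_i-J$ has norm at most $2\lambda n$.
\end{lemma}

\begin{proof}
We remove $R_t,R_{t-1},\dots,R_2$ in turn. Let $j\geq 2$. Suppose that the remaining matrix $Q\geq 0$ has line sums $\sum_{i\leq j}r_i(v)$, and that the lines of $Q-jJ$ have norm at most $je_j$, where $e_j\leq 3\lambda n/2$. Initially $e_t=\lambda n$.

Write $Q-jJ=A-D$, where $A$ and $D$ are non-negative with disjoint supports. Round $A/j$ and $D/j$ to $A'$ and $D'$, and put $Z=J+A'-D'$. Then $0\leq Z\leq Q$. The lines of $Z-J$ have norm at most $e_j+2$, and those of $Q-Z-(j-1)J$ have norm at most $(j-1)e_j+2$. Hence $0<Z<Q$ in all but at most $2e_j+4\leq n/25$ positions of each line. Call the positions with $0<Z<Q$ {\em adjustable}, and regard them as edges between $X$ and $Y$.

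The sum of line $v$ of $Z$ is within $3n^{2/3}$ of $r_j(v)$, and the signed errors have the same total over $X$ as over $Y$. So the unit errors can be paired, each pair having either opposite signs on the same side or equal signs on different sides. We correct a pair by alternately adding and subtracting $1$ along a path of adjustable edges, of length $2$ or $3$ respectively. There are $O(n^{5/3})$ pairs. Choose the paths in turn to be edge-disjoint, with no vertex used as an inner vertex more than $Kn^{2/3}$ times. This is possible because $O(n/K)$ vertices are saturated and only $O(Kn^{2/3})$ edges have been used at any vertex.

Let $R_j$ be the corrected matrix. Then $0\leq R_j\leq Q$, the lines of $R_j-J$ have norm at most $e_j+O(n^{2/3})$, and we may take $e_{j-1}=e_j+O(n^{2/3})/(j-1)$. Thus every $e_j$ is at most $\lambda n+O(n^{2/3}\log n)\leq 3\lambda n/2$, as required. The matrix left at the end is $R_1$.
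\end{proof}

\section{Completing a partial Sudoku square}

In this section we prove the completion theorem on which Theorems \ref{main} and \ref{sparse} depend.

A {\em band-symbol} is a pair $(a,s)$, and its entries are the occurrences of symbol $s$ in band $a$. A {\em stack-symbol} $(c,s)$ is defined in the same way. We call each of the following objects a {\em unit}. Its {\em capacity} is the number of entries that it has in a Sudoku square.
\begin{center}
\begin{tabular}{l|c}
unit & capacity\\ \hline
band, stack & $n^3$\\
row, column, box, symbol & $n^2$\\
band-symbol, stack-symbol, minirow, minicolumn & $n$
\end{tabular}
\end{center}
The {\em load} of a unit in a partial Sudoku square is its number of entries divided by its capacity. The unit is {\em full} if its load is $1$, and {\em open} otherwise.

We say that a partial Sudoku square is {\em $\delta$-tidy} if:
\begin{itemize}
\item[(T1)] every open unit, other than a minicolumn, has load at most $\delta$;
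\item[(T2)] when $n$ is odd, the last stack, the last row of each band and the last $n$ symbols are full.
\end{itemize}

\begin{theorem}\label{tidy}
There is a constant $\delta>0$ such that, for large $n$, every $\delta$-tidy partial Sudoku square of order $n^2$ is contained in a Sudoku square.
\end{theorem}

Fix a small $\delta$, put $\beta=\sqrt\delta$, and let $P$ be $\delta$-tidy. For the rest of this section, ``open'' and ``full'' always refer to $P$. We may assume that $P$ has an empty cell. Then some band is open, so at most $\delta n$ stacks are full. We use similar consequences of (T1) freely. For example, an open row or box has at most $\delta n$ full minirows, and an open stack has at most $\delta n$ full columns.

Let $\Gamma$ be the dihedral group of order $m=2\lfloor n/2\rfloor$. Label the first $m$ stacks by the elements of $\Gamma$, and do the same for the first $m$ rows of each band. Divide the first $mn$ symbols into $m$ {\em families} of size $n$, also labelled by $\Gamma$. By (T2), every unlabelled stack, row or symbol is full. The symbols of family $k$ are {\em at home} in the minirow $(a,b,c)$ if $bc=k$. For an open stack $c$ and $k\in\Gamma$, the {\em block} $(c,k)$ consists of the $n$ minirows $(a,kc^{-1},c)$ and the $n$ stack-symbols $(c,s)$ with $s$ in family $k$.

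\begin{lemma}\label{labels}
The families and the row labels can be chosen so that each of the following numbers is $O(\delta n)$, for every $k\in\Gamma$:
\begin{itemize}
\item[{\rm (a)}] for an open row, column or box, the number of symbols of family $k$ in it;
\item[{\rm (b)}] for an open column $(c,d)$, the number of minirows of block $(c,k)$ whose cell in that column is filled;
\item[{\rm (c)}] for an open symbol $s$ and $c\in\Gamma$, the number of bands $a$ such that $s$ occurs in row $(a,kc^{-1})$;
\item[{\rm (d)}] for an open band $a$, the number of $c\in\Gamma$ such that the minirow $(a,kc^{-1},c)$ is full.
\end{itemize}
In particular, each block has $O(\delta n)$ full members.
\end{lemma}

\begin{proof}
Choose the families, and the row labels in each band, uniformly and independently. By (T1), each number has mean at most $\delta n^2/m$. In (a) it is hypergeometric, and in (b) and (c) it is a sum of $n$ independent indicators. In (d) it is a function of a random permutation which a transposition changes by at most $2$. By the usual concentration inequalities \cite{McD}, each exceeds its mean by $n^{2/3}$ with probability $\exp(-\Omega(n^{1/3}))$. There are only polynomially many conditions. The last statement follows by applying (a) and (b) to any open column of the stack.
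\end{proof}

We complete $P$ in two stages, deciding rows first and columns afterwards. A {\em placement} $(a,b,c,s)$ assigns symbol $s$ to minirow $(a,b,c)$. A {\em plan} is a set of placements which includes those arising from $P$, assigns each symbol once to each row and once to each box, and assigns $n$ symbols to each minirow. A placement is {\em plain} if its symbol is at home and its column has not yet been decided. In particular, those arising from $P$ are not plain.

\begin{lemma}\label{plan}
There is a plan in which every open minirow and every open stack-symbol has at least $n-O(\beta n)$ plain placements.
\end{lemma}

\begin{proof}
Let $t=\lceil\beta n\rceil$. Independently for each open band $a$, choose at random $t$ disjoint {\em layers} of $n$ symbols from among the symbols $s$ with $(a,s)$ open. There are at least $(1-\delta)n^2$ such symbols. Call the chosen ones {\em spare} in $a$. By concentration, as above, we may assume that:
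\begin{itemize}
\item each family has $t+O(\delta n)$ spare symbols in each open band;
\item each symbol is spare in $O(\beta n)$ bands;
\item if $v$ is an open row or box, and $r_i(v)$ is the number of symbols in layer $i$ of its band which are missing from $v$ in $P$, then $r_i(v)\geq (1-2\delta)n$ and $|r_i(v)-r_j(v)|\leq 2n^{2/3}$.
\end{itemize}

We first place the symbols which are not spare. Call a home placement $(a,b,c,s)$ {\em obstructed} if $P$ has $s$ in row $(a,b)$ or in box $(a,c)$, or if the minirow $(a,b,c)$ is full. There are $O(\delta n)$ obstructed placements in each open minirow, by Lemma \ref{labels}(a). The same holds for each open stack-symbol, by (b) and (c), and for each open band-symbol, by (d). Summing over minirows, there are $O(\delta n^2)$ in each open row or box.

For each open $(a,s)$ with $s$ not spare in $a$, adopt all its unobstructed home placements. The rows and the boxes of band $a$ which still lack $s$ are equal in number. Pair them arbitrarily, and call each pair a {\em request} of $(a,s)$. A row or box lacks $s$ only if it is open and its home placement of $s$ is obstructed. So each band-symbol makes $O(\delta n)$ requests, and each row or box occurs in $O(\delta n^2)$ requests.

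To serve a request of $(a,s)$ for row $(a,b)$ and box $(a,c)$, choose a surviving adopted placement $(a,b',c',s)$ and replace it by
$$(a,b,c',s)\quad\mbox{and}\quad(a,b',c,s).$$
There are $n-O(\delta n)$ candidates, with distinct values of $b'$ and distinct values of $c'$. We require the two receiving minirows to be open, which excludes at most $2\delta n$ of them. We also keep four separate kinds of counter, and charge the choice to
$$(a,b,c'),\qquad (a,b',c),\qquad (a,b',c'),\qquad (c',s)$$
respectively. A counter is saturated at $K\delta n$. The counters relevant to the present request are charged only by requests in the same row, in the same box, in the same band and family, or with the same symbol, respectively. In each case there are $O(\delta n^2)$ such requests. Thus we can avoid all saturated counters by excluding a further $O(n/K)$ candidates.

Now fix an open band $a$, with set $X$ of open rows and set $Y$ of open boxes. Let $R(b,c)$ be the number of symbols still needed by the minirow $(a,b,c)$. This is $0$ for a full minirow, and it is $t+O(\delta n)>0$ for an open one. So the lines of the $X\times Y$ matrix $R-tJ$ have norm $O(\delta n^2)=O(\beta tn)$. Only spare symbols remain to be placed, so line $v$ of $R$ has sum $\sum_i r_i(v)$. Each symbol is missing from equally many rows and boxes of the band. Hence Lemma \ref{split} applies, with $\lambda$ a constant multiple of $\beta$, and gives matrices $R_1,\dots,R_t$.

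For each $i$, form a multigraph whose parts are $X$, $Y$ and layer $i$. Use $R_i$ for the multiplicities between $X$ and $Y$, and join each symbol to the rows and boxes from which it is missing. This multigraph is locally balanced and $O(\beta)$-complete, so it has a triangle decomposition by Lemma \ref{tri}. Reading the triangles as placements finishes the plan.

A home placement in an open minirow or stack-symbol fails to be a plain member of the plan only if it was obstructed, its symbol was spare, or it was used to serve a request. Each cause accounts for $O(\beta n)$ placements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tidy}]
Take the plan from Lemma \ref{plan}. For each open stack $c$, its placements form an $n$-regular bipartite graph $G_c$ between the minirows and the stack-symbols of $c$. We regard the columns of the stack as colours, so that $P$ properly colours some edges of $G_c$. A plan, together with proper $n$-edge-colourings of these graphs which extend the colouring from $P$, is a Sudoku square containing $P$.

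A full colour is present at every vertex, and every colour is present at a full vertex. So each uncoloured edge joins two open vertices. It is plain exactly when they lie in the same block. We maintain the following properties, which hold initially by Lemmas \ref{plan} and \ref{labels}:
\begin{itemize}
\item[(i)] each open vertex meets at least $n-O(\beta n)$ plain edges;
\item[(ii)] each open colour is present at $O(\beta n)$ vertices of each block.
\end{itemize}

First we colour the uncoloured edges which join different blocks. By (i), each block meets $O(\beta n^2)$ of them. Give each in turn a colour which is absent from both its ends, and which has been used fewer than $K\beta n$ times in this step at each of its two blocks. Only $O(\beta n+n/K)$ colours are excluded. Properties (i) and (ii) still hold, and now every uncoloured edge is plain.

For an open colour $d$ of stack $c$, let $f_c(d,k)$ be the number of stack-symbols of block $(c,k)$ which lack $d$, minus the number of its minirows which lack $d$. By (ii), $|f_c|=O(\beta n)$. The edges of colour $d$ form a matching, and all vertices outside the blocks are full, so $\sum_k f_c(d,k)=0$. The number of colours lacking at a vertex is its number of uncoloured edges, and these edges lie inside blocks, so $\sum_d f_c(d,k)=0$.

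We wish to make every $f_c$ zero. Suppose that we create an edge of colour $d$ from a minirow of block $(c,k)$ to a stack-symbol of block $(c,k')$. This raises $f_c(d,k)$ by one and lowers $f_c(d,k')$ by one. We represent it by an arc $k\to k'$ of colour $d$.

Let $B_c$ be the graph on $\Gamma$ in which $k$ and $k'$ are adjacent if $\tau=k^{-1}k'$ is a reflection and the stack $c\tau$ is open. Its sides are the rotations and the reflections, and each vertex misses at most $\delta n$ vertices of the other side. Apply Lemma \ref{digons} to $B_c$ and $f_c$, with $M=O(\beta n)$, for every open stack $c$. If we create edges corresponding to all the resulting digons, and cause no other change to the functions $f_c$, then these functions will vanish.

Consider a digon for stack $c$ in which $k\to k'$ has colour $d$ and $k'\to k$ has colour $d'$. Put $\tau=k^{-1}k'$, $c'=c\tau$, $b=kc^{-1}$ and $b'=k'c^{-1}$. Since $\tau^2=1$,
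$$bc=b'c'=k,\qquad b'c=bc'=k'.$$
We shall choose a band $a$, and symbols $s$ and $s'$ in families $k$ and $k'$, such that the four placements on the left below are plain members of the current plan. We replace them by the four on the right, with colours shown as subscripts.
$$
\begin{array}{r|c|c|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{c}&\multicolumn{1}{c}{c'}\\ \cline{2-3}
(a,b)&s&s'\\ \cline{2-3}
(a,b')&s'&s\\ \cline{2-3}
\end{array}
\qquad\longrightarrow\qquad
\begin{array}{r|c|c|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{c}&\multicolumn{1}{c}{c'}\\ \cline{2-3}
(a,b)&s'_{d}&s_{d''}\\ \cline{2-3}
(a,b')&s_{d'}&s'_{d''}\\ \cline{2-3}
\end{array}
$$
Here $d''$ is an open colour of stack $c'$. The result is again a plan. In stack $c$ we have created the required digon. In stack $c'$ we have created a monochromatic directed cycle of length $2$, so $f_{c'}$ is unchanged.

We check that these exchanges can be made one after another. A block $(c,k)$ takes part in $O(\beta n^2)$ exchanges for digons of its own stack. A block $(c',k)$ also takes part in $O(\beta n^2)$ exchanges for digons of other stacks. Indeed, $k'$ then determines $c$, and the edge $\{k,k'\}$ of $B_c$ carries $O(\beta n)$ digons.

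Choose $d''$ so that it has had this role fewer than $K\beta n$ times at each of the blocks $(c',k)$ and $(c',k')$. This excludes $O(n/K)$ open colours. Together with the second property in Lemma \ref{digons}, it ensures that (ii) persists. Call a vertex saturated once it has been used in $K\beta n$ exchanges. We never use a saturated vertex, so (i) persists, and each block has $O(n/K)$ saturated vertices.

Choose $a$ so that each of the four minirows is open, is unsaturated and lacks the colour that it is to receive. This excludes $O(\beta n+n/K)$ bands. Next choose $s$ in family $k$ so that its two placements on the left are plain, and so that $(c,s)$ and $(c',s)$ are unsaturated and lack $d'$ and $d''$ respectively. By (i) and (ii), this excludes $O(\beta n+n/K)$ symbols. Choose $s'$ in the same way. Taking $K$ large and then $\delta$ small, all these choices exist, and the colourings remain proper.

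Now every $f_c$ is zero. For each block, form a tripartite graph whose parts are its open minirows, its open stack-symbols and the open colours of its stack. Include the plain edges of the block, and join each minirow and stack-symbol to the colours that it lacks. This graph is locally balanced at minirows and stack-symbols because $G_c$ is $n$-regular, and at colours because $f_c=0$. It is $O(\beta)$-complete by (i), (ii) and Lemma \ref{labels}. Lemma \ref{tri} gives a triangle decomposition, and each triangle assigns a colour to a plain edge. This completes the proper colouring of every $G_c$.
\end{proof}

\section{A lower bound on the number of clues}

We now deduce Theorems \ref{main} and \ref{sparse}. Given a small subset of a Sudoku square $S$, our aim is to extend it to a tidy partial Sudoku square which disagrees with $S$. Call a unit {\em large} if its capacity is $n^2$ or $n^3$. The large units can be dealt with by copying from $S$, as in \cite{HQ}.

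\begin{lemma}\label{large}
Let $\varepsilon>0$ be small, let $S$ be a Sudoku square and let $D\subseteq S$ with $|D|\leq\varepsilon n^4$. Then there is a set $E$ with $D\subseteq E\subseteq S$ and $|E|=O(\varepsilon^{1/4}n^4)$, in which every open large unit has load $O(\varepsilon^{1/4})$.
\end{lemma}

\begin{proof}
Select the bands and stacks whose load in $D$ exceeds $\varepsilon^{1/2}$, and fill them from $S$ to obtain $D_1$. At most $\varepsilon^{1/2}n$ of each are selected. So $|D_1|\leq 3\varepsilon^{1/2}n^4$, and each unselected band or stack has load at most $2\varepsilon^{1/2}$ in $D_1$.

Next select the rows, columns, boxes and symbols whose load in $D_1$ exceeds $\varepsilon^{1/4}$, and fill them from $S$ to obtain $E$. The proportion selected of each kind is $O(\varepsilon^{1/4})$. The same bound holds for the rows and boxes within an unselected band, and for the columns and boxes within an unselected stack.

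An unselected row lies in an unselected band. In the second step it gains at most one entry for each selected column or symbol, and at most $n$ for each selected box of its band. Its load in $E$ is therefore $O(\varepsilon^{1/4})$, and columns are symmetric. An unselected box lies in an unselected band and stack. It gains at most $n$ entries for each selected row or column through it, and at most one for each selected symbol. An unselected symbol gains at most one entry for each selected row, column or box. These too have load $O(\varepsilon^{1/4})$. The bound for unselected bands and stacks follows by summing over their rows and columns.
\end{proof}

We cannot simply continue in this way. If heavily used band-symbols are filled from $S$, the new entries may be concentrated in a few columns. Filling those columns may overload further band-symbols, and so on. We avoid this by leaving each new symbol in the box where $S$ has it, but sliding it to another cell.

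\begin{lemma}\label{slide}
Let $\theta>0$ be small and let $n$ be large. Let $E$ be a subset of a Sudoku square $S$ in which every open large unit has load at most $\theta^4$. Then $E$ can be extended, by $O(\theta^2n^4)$ entries, to a partial Sudoku square in which every open unit, other than a minirow or minicolumn, has load $O(\theta)$.
\end{lemma}

\begin{proof}
In this proof ``open'' refers to $E$. Call a band-symbol or stack-symbol {\em heavy} if its load in $E$ exceeds $\theta^2$, and {\em light} otherwise. At most $\theta^2n^2$ symbols are heavy in any open band or stack. An open symbol is heavy in at most $\theta^2n$ bands and at most $\theta^2n$ stacks.

Let $W$ consist of the entries of $S\setminus E$ whose band-symbol or stack-symbol is heavy. Every box and symbol has load at most $2\theta^2$ in $W$, and hence so does every band and stack. A light band-symbol or stack-symbol has load at most $2\theta^2$ in $E\cup W$, while a heavy one is full in $E\cup W$. None of these loads changes when entries are moved within their boxes. So it suffices to move entries of $W$ within their boxes in a way that controls the rows and columns.

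Call a minirow or minicolumn {\em crowded} if its load in $E\cup W$ exceeds $\theta$. In an open band or stack, at most a proportion $3\theta$ of the minirows, and of the minicolumns, are crowded. Let $W_1$ consist of the entries of $W$ with a light stack-symbol and an uncrowded minirow. Let $W_2$ consist of those with a light band-symbol and an uncrowded minicolumn. These sets are disjoint. Put $W_0=W\setminus(W_1\cup W_2)$, and start from $E\cup W_0$.

Insert the entries of $W_1$ in turn, each in its original minirow. Choose a column in which the cell is empty and the symbol is absent, and such that the column and the minicolumn have each received load less than $\theta$ from $W_1$. These four conditions exclude at most $\theta n$, $2\theta^2n$, $2\theta n$ and $2\theta n$ of the $n$ choices.

Then insert the entries of $W_2$ in turn, each in its original minicolumn. Choose a row in which the cell is empty and the symbol is absent, and which has received load less than $\theta$ from $W_2$. These conditions exclude at most $2\theta n+1$, $2\theta^2n$ and $2\theta n$ choices.

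No symbol is repeated in a box. An entry of $W_1$ keeps its row, and no entry has changed its row when $W_1$ is inserted. An entry of $W_2$ keeps its column. Its stack-symbol is heavy, so no entry of $W_1$ has brought the same symbol into that column. The result is therefore a partial Sudoku square.

Finally, consider an open column. Entries of $W$ with a heavy stack-symbol keep their columns, and contribute load at most $\theta^2$. The other entries of $W_0$ lie in crowded minirows. The column meets each minirow of its stack once, so these contribute at most $3\theta$. The entries of $W_1$ contribute at most $\theta+n^{-2}$. Thus the column has load $O(\theta)$. The argument for rows is symmetric.
\end{proof}

The minirows can be treated without reference to $S$.

\begin{lemma}\label{mini}
Let $\eta>0$ be small and let $n$ be large. Let $P$ be a partial Sudoku square satisfying {\rm (T2)} in which every open unit, other than a minirow or minicolumn, has load at most $\eta^2$. Then $P$ extends to an $O(\eta)$-tidy partial Sudoku square.
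\end{lemma}

\begin{proof}
We fill the empty cells of all minirows whose load exceeds $\eta$. Such minirows form at most a proportion $\eta$ of those in any open row, box, band or stack. Hence the cells to be filled form at most a proportion $\eta$ of any row, column, box, band or stack.

Take these cells in turn. Choose a symbol which is absent from the row, column and box, and which has so far been added fewer than $4\eta n$ times to the band and fewer than $4\eta n$ times to the stack. At most $O(\eta n^2)+n^2/4+n^2/4$ symbols are excluded, so a choice exists. Each band-symbol and stack-symbol gains load $O(\eta)$, and hence so does each symbol. The other minirows gain nothing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse}]
The hypotheses imply that every unit other than a minirow or minicolumn has load at most $\varepsilon$, and (T2) is vacuous. For small $\varepsilon$ and all $n$ beyond some $n_0$, Lemma \ref{mini} and Theorem \ref{tidy} give a completion. If we also take $\varepsilon<1/n_0$, then $P$ is empty for the remaining values of $n$.
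\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound was explained in Section 1. For the lower bound, fix a small $\varepsilon>0$ and let $n$ be large. Let $D$ be a subset of a Sudoku square $S$ with $|D|\leq\varepsilon n^4$. Add at most $3n^3\leq\varepsilon n^4$ entries of $S$ so that (T2) holds.

By Lemmas \ref{large} and \ref{slide}, this set extends to a partial Sudoku square with $O(\varepsilon^{1/16}n^4)$ entries, in which every open unit other than a minirow or minicolumn has load $O(\varepsilon^{1/16})$. Choose an empty cell. Only $O(\varepsilon^{1/16}n^2)$ symbols occur in its row, column and box, so we can fill it with a symbol different from the one that $S$ has there. This raises each load by at most $1/n$.

Lemma \ref{mini} now gives an $O(\varepsilon^{1/32})$-tidy extension. For small $\varepsilon$, Theorem \ref{tidy} completes it to a Sudoku square $S'$. We have $D\subseteq S'$ and $S'\neq S$, so $D$ is not a defining set. Since $\mc(n)\geq 1$ for every $n\geq 2$, we can decrease $\varepsilon$ to cover the finitely many remaining values of $n$.
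\end{proof}

The constant obtained in this way is very small, and gives no information about grids of the sizes used in puzzles. The argument also stops well short of the correct leading coefficient, because it needs nearly every cell of a typical block to be empty. We do not know whether $\mc(n)/n^4$ converges, or whether the boxes allow it to stay below $1/4$ by a fixed amount.

\end{document}
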